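\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\newcommand{\sCM}{\underline{\CM}}
\newcommand{\sHom}{\underline{\Hom}}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of the tilting theorem in dimension one]{An elementary proof of the tilting theorem\\ for Gorenstein rings in dimension one}
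\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=\bigoplus_{i\ge0}R_i$ be a commutative Gorenstein ring of dimension one with $R_0$ a field. Buchweitz, Iyama and Yamaura proved that the stable category $\sCM_0^{\Z}R$ has a silting object, and that it has a tilting object exactly when $R$ is regular or has non-negative $a$-invariant. We give a short proof which works directly with graded modules and needs neither derived categories nor Auslander-Reiten-Serre duality. When the $a$-invariant is negative, a single module, the dual of the graded maximal ideal, obstructs every non-zero tilting object.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The graded maximal Cohen-Macaulay (CM) modules over a graded Gorenstein ring $R$ form a Frobenius category $\CM^{\Z}R$, whose stable category is triangulated \cite{Bu,Ha}. A tilting object identifies such a category with the perfect derived category of an algebra \cite{Ke}, so one would like to know when one exists. In dimension zero this was settled by Yamaura \cite{Ya}. In dimension one the natural category to consider is the full subcategory $\CM_0^{\Z}R$ of modules which are free at every minimal prime, and the answer is as follows.

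\begin{theorem}[{Buchweitz-Iyama-Yamaura \cite[Theorem 1.2]{BIY}}]\label{summary}
Let $R=\bigoplus_{i\ge0}R_i$ be a commutative Gorenstein ring of dimension one with $R_0$ a field. The category $\sCM_0^{\Z}R$ has a silting object. It has a tilting object precisely when $R$ is regular or its $a$-invariant is non-negative.
\end{theorem}

The proof in \cite{BIY} obtains the tilting object by gluing along semi-orthogonal decompositions of Orlov type \cite{O}, and the silting object by silting reduction. Non-existence is proved there by transporting the Serre functor through Keller's equivalence and iterating the Nakayama functor. Iyama, Kimura and Ueyama \cite{IKU} extended the theorem to Artin-Schelter Gorenstein algebras. They give two proofs of the tilting property: one through semi-orthogonal decompositions, and a more direct one through syzygies and Auslander-Reiten-Serre duality. The latter is the closest predecessor of this paper.

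Our aim is to prove Theorem \ref{summary} from the basic properties of CM modules alone. We use no semi-orthogonal decomposition, silting reduction or Serre functor, and neither Keller's nor Buchweitz's equivalence.

\subsection{Our results}
We fix the following setting for the whole paper.
\begin{itemize}
\item[(R)] $R=\bigoplus_{i\ge0}R_i$ is a commutative noetherian Gorenstein ring of Krull dimension one, $k:=R_0$ is a field, and $\mm:=R_{>0}$.
\end{itemize}
The \emph{$a$-invariant} is the integer $a$ with $\Ext^1_R(k,R)\simeq k(-a)$. Let $K$ be the localization of $R$ at all homogeneous non-zero-divisors. Let $p$ be any positive integer with $K(p)\simeq K$, for instance the degree of a homogeneous non-zero-divisor in $\mm$. Put
\[V^i:=R(i)_{\ge0}\quad(i\in\Z)\qquad\text{and}\qquad V:=\bigoplus_{i=1}^{a+p}V^i.\]
We prove Theorem \ref{summary} in the explicit form of \cite[Theorems 1.4(a) and 1.6(a)(c)]{BIY}.

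\begin{theorem}\label{main}
\begin{enumerate}[\rm(a)]
\item $V$ is a silting object of $\sCM_0^{\Z}R$.
\item If $a\ge0$, then $V$ is a tilting object.
\item If $a<0$, then $\sCM_0^{\Z}R$ has a tilting object if and only if $R$ is regular.
\end{enumerate}
\end{theorem}

The proof is contained in Sections \ref{general}--\ref{proof c}. The main new point is the argument for (c). If $a<0$, then $E:=\Hom_R(\mm,R)$ agrees with $R$ in non-negative degrees. So a CM module $T$ starting in degree zero has no stable morphisms to $E[n]$ for $n\ge0$. If $T$ is tilting, then it receives no stable morphisms from $E$ either. But if $T$ has no free summand, each non-zero element of $T_0$ provides one. Part (b) also needs no duality theorem: each syzygy of $V$ lies in a free module to which $V$ has no non-zero morphism.

Several ingredients are known, and we prove them again to keep the argument complete. The truncation argument in Lemma \ref{truncation} was used for finite dimensional algebras in \cite{Ya}, \cite{LZ} and \cite[Section 3.2]{KMY}, and our induction on simple modules is modelled on \cite{Ya}. Lemma \ref{degrees}(b)(c) is a variant of \cite[Lemmas 4.11 and 4.13]{BIY}. Lemma \ref{orthogonal} follows the argument of \cite[Lemmas 2.15 and 2.16]{AI}. That modules of finite length generate the stable category is well known \cite{KMV,Ta}. The action of $E$ on modules without free summands goes back to Bass \cite{Ba}.

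For completeness, Section \ref{complements} derives the remaining assertions of \cite[Theorems 1.4 and 1.6]{BIY}. They are not needed for Theorem \ref{summary}, and derived categories appear only in their proof.

\begin{theorem}\label{algebras}
Let $\Lambda$ be the matrix algebra $(K_{j-i})_{1\le j,i\le p}$.
\begin{enumerate}[\rm(a)]
\item Let $a\ge0$ and $\Gamma:=\underline{\End}^{\Z}_R(V)$. Then $\sCM_0^{\Z}R\simeq\Kb(\proj\Gamma)$. Moreover $\Gamma=\End^{\Z}_R(V)$ is the matrix algebra of size $a+p$ whose $(j,i)$-entry is $R_{j-i}$ for $j\le a$ and $K_{j-i}$ for $j>a$.
\item This algebra $\Gamma$ is Iwanaga-Gorenstein. Its global dimension is finite if and only if $R$ is reduced.
\item Let $a<0$. Then $\sCM_0^{\Z}R\simeq\Kb(\proj\Lambda)/\thick P$, where $P$ is the sum of the first $-a$ rows of $\Lambda$.
\end{enumerate}
\end{theorem}

\noindent{\bf Conventions }
All $R$-modules are graded, and $X(i)_n=X_{i+n}$. Thus $k(i)$ sits in degree $-i$. A \emph{free} module is a finite direct sum of shifts of $R$, and $\modu^{\Z}R$ is the category of finitely generated modules. The modules $\Hom_R(X,Y)$ and $\Ext^n_R(X,Y)$ are graded. We write $\Hom_R^{\Z}$ for morphisms of degree zero, and $\sHom_R^{\Z}$ for these modulo the ones factoring through a free module. Results of \cite{BIY} are numbered as in the arXiv version.

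\section{Examples}

\subsection{The cusp}
Let $R=k[t^2,t^3]$ with $\deg t=1$. Then $K=k[t^{\pm1}]$ and $a=1$. We may take $p=1$, although $R_1=0$. The tilting object is $V\simeq k[t](-1)\oplus k[t]$, and $\Gamma$ is the algebra of lower triangular $2\times2$ matrices over $k$.

\subsection{A double line}
Let $R=k[x,y]/(y^2)$ with $\deg x=n\ge2$ and $\deg y=1$, as in \cite[Section 2.4]{BIY}. Then $a=1-n$, and $p=n$ gives $V=\mm(1)$. Here $E=x^{-1}\mm\simeq V(n-1)$. Since $\Omega\mm\simeq\mm(-1)$, this is $V[n-1]$ in the stable category. The obstruction constructed in Section \ref{proof c} is multiplication by $y\in V_0$. It is a non-zero morphism $V[n-1]\to V$, so $V$ is not tilting.

\section{A vanishing property of tilting objects}\label{general}

Let $\TT$ be a triangulated category. For $T\in\TT$, we write $\thick T$ for the smallest triangulated subcategory which contains $T$ and is closed under direct summands. An object $T$ with $\thick T=\TT$ is \emph{silting} if $\Hom_{\TT}(T,T[n])=0$ for all $n>0$, and \emph{tilting} if this holds for all $n\ne0$.

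\begin{lemma}\label{orthogonal}
Let $T\in\TT$ be tilting, and let $E\in\TT$ satisfy $\Hom_{\TT}(T,E[n])=0$ for all $n\ge0$. Then $\Hom_{\TT}(E,T)=0$.
\end{lemma}

\begin{proof}
Write $\mathcal X*\mathcal Y$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative by the octahedral axiom. The direct summands of objects in the classes $T[n_1]*\cdots*T[n_\ell]$ therefore form a thick subcategory, so $E$ is a direct summand of such an object $Z$.

If $m\ge n$, then $\Hom_{\TT}(T[n],T[m+1])=0$. So every object of $T[m]*T[n]$ is a direct sum, and lies in $T[n]*T[m]$. Hence we may assume $n_1\le\cdots\le n_\ell$. This gives a triangle $A\to Z\to B\to A[1]$, where $A$ is an iterated extension of objects $T[n]$ with $n\le0$, and $B$ is one of objects $T[n]$ with $n>0$.

By hypothesis $\Hom_{\TT}(A,E)=0$, so the projection $Z\to E$ factors through $B$. Hence so does $1_E$. Since $\Hom_{\TT}(B,T)=0$, the assertion follows.
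\end{proof}

\section{Proof of our results}

\subsection{Preliminaries}
We use the following standard facts; see \cite[Sections 1.5, 3.3 and 3.6]{BH} and \cite[Chapter I]{Ha}.
\begin{enumerate}[(P1)]
\item We have $\Hom_R(k,R)=0$. There is a homogeneous non-zero-divisor $r$ of degree $q>0$, which we fix. The module $R/rR$ has finite length, and $K=R[r^{-1}]$.
\item For $X\in\modu^{\Z}R$, the following are equivalent: $X$ is CM, that is, $\Ext^n_R(X,R)=0$ for all $n>0$; $X$ embeds in a free module; $r$ acts injectively on $X$. The functor $(-)^*:=\Hom_R(-,R)$ is a duality on $\CM^{\Z}R$, with $X\simeq X^{**}$ by evaluation. It preserves $\CM_0^{\Z}R$ and free modules.
\item In $\sCM^{\Z}R$, the functor $[-1]$ is the syzygy functor $\Omega$, short exact sequences give triangles, and $\sHom^{\Z}_R(X,Y[n])=\Ext^n_R(X,Y)_0$ for $n>0$. The subcategory $\sCM_0^{\Z}R$ is thick.
\end{enumerate}
A submodule of finite colength in a free module belongs to $\CM_0^{\Z}R$. In particular, $\mm$ and all $V^i$ do.

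\subsection{Two lemmas on degrees}

\begin{lemma}\label{truncation}
Let $X,Y\in\modu^{\Z}R$ with $X=X_{\ge0}$. The natural map $\Ext^n_R(X,Y_{\ge0})_0\to\Ext^n_R(X,Y)_0$ is bijective for all $n\ge0$.
\end{lemma}

\begin{proof}
The minimal free resolution of $X$ is concentrated in non-negative degrees. Every morphism of degree zero from one of its terms to $Y$ therefore lands in $Y_{\ge0}$.
\end{proof}

\begin{lemma}\label{degrees}
\begin{enumerate}[\rm(a)]
\item The highest non-zero component of $R/rR$ has degree $a+q$ and dimension one.
\item For $i>a$, we have $R_i=K_i$, and hence $V^i=K(i)_{\ge0}\simeq V^{i+p}$.
\item For $j\le a$ and any $i$, we have $\Hom^{\Z}_R(V^i,R(j))=R_{j-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $\Hom_R(k,-)$ to $0\to R(-q)\xrightarrow{r}R\to R/rR\to0$. Since $r$ annihilates $\Ext^1_R(k,R)$, the socle of $R/rR$ is $\Ext^1_R(k,R(-q))\simeq k(-a-q)$. The highest component lies in the socle.

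(b) By (a), the map $r:R_i\to R_{i+q}$ is bijective for all $i>a$. Now use $K=R[r^{-1}]$ and $K(p)\simeq K$.

(c) The module $R(i)/V^i$ has finite length, and its composition factors have the form $k(d)$ with $d\ge1$. We have $\Hom_R(k(d),R)=0$, and $\Ext^1_R(k(d),R(j))_0=\Ext^1_R(k,R)_{j-d}=0$ because $j-d<a$. So restriction $\Hom^{\Z}_R(R(i),R(j))\to\Hom^{\Z}_R(V^i,R(j))$ is bijective.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)(b)}

We first show that $V$ generates.

\begin{proposition}\label{generation}
We have $\thick V=\sCM_0^{\Z}R$.
\end{proposition}

\begin{proof}
For $M\in\modu^{\Z}R$, the syzygy $\Omega M$ is CM by (P2), and is unique up to free summands. Call $M$ \emph{good} if $\Omega M\in\thick V$. By the horseshoe lemma, if two terms of a short exact sequence are good, then so is the third. In particular, if a module of finite length is good, and all but one of the factors in a composition series are good, then the remaining factor is good.

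Every $V^i$ lies in $\thick V$. Indeed, $V^i$ is free for $i\le0$, is a summand of $V$ for $1\le i\le a+p$, and is isomorphic to $V^{i-p}$ for $i>a+p$ by Lemma \ref{degrees}(b). So $R(i)/V^i$ is good. For $i\ge1$, its composition factors are one copy of $k(i)$ and modules $k(d)$ with $1\le d<i$. By induction, $k(i)$ is good for all $i\ge1$.

The module $(R/rR)(a+q+i)$ is good, since its syzygy is free. By Lemma \ref{degrees}(a), its composition factors are one copy of $k(i)$ and modules $k(d)$ with $d>i$. By descending induction, $k(i)$ is good for all $i\in\Z$. Thus every module of finite length is good.

Now let $X\in\CM_0^{\Z}R$, and take an exact sequence $0\to\Omega X\to F\xrightarrow{\pi}X\to0$ with $F$ free. The finitely generated graded module $\Ext^1_R(X,\Omega X)$ vanishes at the minimal primes. The only other graded prime is $\mm$, so this module is annihilated by some $r^n$ with $n\ge1$. Hence $r^n:X(-nq)\to X$ equals $\pi g$ for some $g:X(-nq)\to F$. As $r^n$ is injective on $X$, we obtain
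\[\Omega(X/r^nX)=\pi^{-1}(r^nX)=\Omega X\oplus\operatorname{Im}g.\]
Since $X/r^nX$ has finite length, it is good. So $\Omega X$ lies in $\thick V$, and hence so does $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)(b)]
By Lemma \ref{truncation} and (P2), we have
\begin{equation}\label{rigid}
\Ext^n_R(V^i,V^j)_0=\Ext^n_R(V^i,R(j))_0=0\qquad(n>0,\ i,j\in\Z).
\end{equation}
Together with Proposition \ref{generation}, this proves (a).

Let $a\ge0$. For $j\le0<i$, Lemma \ref{degrees}(c) gives $\Hom^{\Z}_R(V^i,R(j))=R_{j-i}=0$. Thus
\begin{equation}\label{no maps}
\Hom_R^{\Z}(V,F)=0\quad\text{for every free module $F$ with $F=F_{\ge0}$.}
\end{equation}
For $n>0$, the minimal free resolution of $V$ embeds $V[-n]=\Omega^nV$ in such a module $F$. So $\Hom_R^{\Z}(V,\Omega^nV)=0$, which proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{main}(c)}\label{proof c}

If $R$ is regular, then every CM module is free. So $\sCM_0^{\Z}R=0$, and the zero object is tilting. Conversely, if $\sCM_0^{\Z}R=0$, then the ideal $\mm$ is free and hence principal, so $R$ is a polynomial ring. It remains to show that, for $a<0$, there is no non-zero tilting object.

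Suppose that $T$ is one. After removing free summands and shifting degrees, we may assume that
\[T\text{ has no non-zero free summand},\qquad T=T_{\ge0},\qquad T_0\ne0.\]
Let $E:=\mm^*\in\CM_0^{\Z}R$. Dualizing $0\to\mm\to R\to k\to0$ gives an exact sequence
\[0\to R\to E\to k(-a)\to0.\]
Since $a<0$, we have $E_{\ge0}=R$. By Lemma \ref{truncation}, every morphism $T\to E$ factors through $R$, and $\Ext^n_R(T,E)_0=\Ext^n_R(T,R)_0=0$ for $n>0$. Thus $\sHom_R^{\Z}(T,E[n])=0$ for all $n\ge0$. Lemma \ref{orthogonal} and the duality $(-)^*$ now give
\begin{equation}\label{zero}
\sHom_R^{\Z}(T^*,\mm)\simeq\sHom_R^{\Z}(E,T)=0.
\end{equation}

Take $0\ne t\in T_0$, and regard it as a morphism $t:T^*\to R$ through $T=T^{**}$. It is not surjective, because $T^*$ has no non-zero free summand. So its image lies in $\mm$. By \eqref{zero}, the morphism $t:T^*\to\mm$ factors through a free module. This means that $t=\sum_\ell m_\ell f_\ell$ with $m_\ell\in\mm$ and $f_\ell\in\Hom_R(T^*,R)=T$. Hence $t\in(\mm T)_0=0$, a contradiction.\qed

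\medskip
This completes the proof of Theorems \ref{main} and \ref{summary}.

\subsection{Proof of Theorem \ref{algebras}}\label{complements}

The statements of this theorem involve derived categories, and we now use two general results.
\begin{itemize}
\item An idempotent complete algebraic triangulated category with a tilting object $T$ is triangle equivalent to $\Kb(\proj\End(T))$, with $T$ corresponding to $\End(T)$ \cite{Ke}.
\item The natural functor $\sCM^{\Z}R\to\Db(\modu^{\Z}R)/\Kb(\proj^{\Z}R)$ is a triangle equivalence \cite{Bu}.
\end{itemize}
Since $V^i[r^{-1}]=K(i)$, Lemmas \ref{truncation} and \ref{degrees} give
\begin{equation}\label{homs}
\Hom_R^{\Z}(V^i,V^j)=\begin{cases}\Hom_R^{\Z}(V^i,R(j))=R_{j-i}&\text{if }j\le a,\\ \Hom_R^{\Z}(V^i,K(j))=K_{j-i}&\text{if }j>a,\end{cases}
\end{equation}
and composition is multiplication in $K$.

\medskip
(a) An endomorphism of $V$ which factors through a free module factors through the free cover of $V$, so it is zero by \eqref{no maps}. The description of $\Gamma$ follows from \eqref{homs}. Since $\sCM_0^{\Z}R$ is Krull-Schmidt, Keller's theorem gives the equivalence.

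\medskip
(b) The module $W:=\bigoplus_{i=a+1}^{a+p}K(i)$ is a progenerator of $\modu^{\Z}K$ with endomorphism algebra $\Lambda$. So $\modu^{\Z}K\simeq\modu\Lambda$, and $\Lambda$ is finite dimensional by Lemma \ref{degrees}(b). Every $N\in\modu^{\Z}K$ equals $X[r^{-1}]$ for a finitely generated $R$-submodule $X$, which is CM by (P2). Hence $\Ext^1_K(N,K)=\Ext^1_R(X,R)[r^{-1}]=0$, and $\Lambda$ is self-injective. Its global dimension is therefore finite if and only if it is semisimple. The maximal graded ideals of $K$ come from the finitely many minimal primes of $R$, so their intersection is the nilradical. Thus $\Lambda$ is semisimple if and only if $K$, or equivalently $R$, is reduced.

Let $e\in\Gamma$ be the idempotent of the last $p$ rows. Then $\Gamma e=e\Gamma e=\Lambda$, and $e\Gamma=\Hom^{\Z}_K(\bigoplus_{i=1}^{a+p}K(i),W)$ is a projective left $\Lambda$-module. So $e\Gamma$ is an ideal of $\Gamma$ which is projective on both sides. The quotient $\Gamma/e\Gamma$ is triangular with $k$ on the diagonal, so it has finite global dimension. It follows that every left or right $\Gamma$-module annihilated by $e$ has finite projective dimension.

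Let $X$ be a right $\Gamma$-module such that $Xe$ is projective over $\Lambda$. The map $Xe\otimes_\Lambda e\Gamma\to X$ has projective source, and $e$ annihilates its kernel and cokernel. So $X$ has finite projective dimension, and the same argument works for left modules. It applies on both sides to $D\Gamma:=\Hom_k(\Gamma,k)$, because $D(e\Gamma)$ and $D(\Gamma e)$ are injective, hence projective, over $\Lambda$. Thus $\Gamma$ is Iwanaga-Gorenstein.

If $\Lambda$ is semisimple, the argument applies to every module, so $\Gamma$ has finite global dimension. Conversely, the functor $Y\mapsto eY$ from left $\Gamma$-modules to left $\Lambda$-modules is exact, is essentially surjective and preserves projectives. So the global dimension of $\Lambda$ is at most that of $\Gamma$.

\medskip
(c) We adapt Orlov's argument \cite{O}, as is done in \cite{BIY}. Since $K_{-p}\ne0=R_{-p}$, Lemma \ref{degrees}(b) gives $a+p\ge0$. Put
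\[Q:=\bigoplus_{i=a+1}^0R(i),\qquad U:=Q\oplus V=\bigoplus_{i=a+1}^{a+p}V^i,\qquad \UU:=\thick U\subseteq\Db(\modu^{\Z}R).\]
By \eqref{rigid} and \eqref{homs}, there is an equivalence $\UU\simeq\Kb(\proj\Lambda)$ sending $Q$ to $P$. The cohomology modules of objects of $\UU$ are concentrated in non-negative degrees. Let $\VV\subseteq\UU$ consist of the objects for which they are concentrated in degrees $\ge-a$. This is a thick subcategory, and there are no non-zero morphisms from $\thick Q$ to $\VV$.

Suppose that the cohomology of $Y\in\UU$ starts in degree $d<-a$. A basis of its degree $d$ part gives a morphism to $Y$ from a finite sum of objects $R(-d)[n]$, whose cone has cohomology in degrees $>d$. Repeating this, we get a triangle
\begin{equation}\label{triangle}
Q'\to Y\to Y'\to Q'[1]\qquad\text{with }Q'\in\thick Q\text{ and }Y'\in\VV.
\end{equation}
Hence $\VV\simeq\UU/\thick Q$.

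Let $\Phi:\Db(\modu^{\Z}R)\to\sCM^{\Z}R$ be the quotient functor given by Buchweitz's theorem. We claim that $\Phi$ is bijective on $\Hom(U,N[n])$ for all $n\in\Z$ and all $N\in\modu^{\Z}R$ with $N=N_{\ge-a}$. The free cover $F$ of $N$ is a sum of modules $R(j)$ with $j\le a$. So $\Hom(U,F[m])=0$ for all $m$ by (P2) and Lemma \ref{degrees}(c), and also $\Phi F=0$. We may therefore replace $(N,n)$ by $(\Omega N,n+1)$. After finitely many steps $N$ is CM and $n>0$, and the claim is (P3).

By d\'evissage, $\Phi$ is fully faithful on $\VV$. Its essential image is thick, since $\VV$ is idempotent complete. This image is contained in $\thick V$, and it contains $V$ by \eqref{triangle}. By Proposition \ref{generation}, it is $\sCM_0^{\Z}R$.\qed

\end{document}
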